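\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Additive functions of integers with dense divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Tur\'an--Kubilius inequality, its analogues for higher even moments, and the Erd\H{o}s--Kac theorem with a Berry--Esseen error term, for arbitrary real additive functions on the integers up to $x$ whose consecutive divisors have ratio at most $t$. The results are uniform in $x\ge t\ge2$ and also hold for practical numbers. The mean and variance are given explicitly.
\end{abstract}

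\maketitle

\section{Introduction}

A positive integer is called $t$-dense if each of its divisors other than $1$ is at most $t$ times the preceding one. These integers up to $x$ form a set $\mathcal{D}(x,t)$, of size $D(x,t)$. With $\log_2x=\log\log x$, put
$$
C=(1-e^{-\gamma})^{-1}=2.280\ldots,\qquad E(x,t)=C\log_2x-(C-1)\log_2t .
$$
Weingartner \cite[Thm.~1]{OMB} showed that the number of prime factors has mean $E(x,t)+O(1)$ on $\mathcal{D}(x,t)$, and that it deviates from $E(x,t)$ by more than $\xi\sqrt{\log_2x}$ with frequency $O(\xi^{-2})$. Tenenbaum and Weingartner \cite{TW} sharpened this to a Gaussian law with error $O(1/\sqrt{\log_2x})$. Their method rests on asymptotic formulas for sums of $z^{\omega(n)}$ over sifted integers, and so uses the fact that $\omega$ is constant on the primes. We extend both theorems to all real additive functions, with no assumption on size or regularity.

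For an arithmetic function $\theta$, let $\B$ consist of the positive integers $n=p_1^{k_1}\cdots p_r^{k_r}$, $p_1<\dots<p_r$, $r\ge 0$, such that $p_i\le\theta(p_1^{k_1}\cdots p_{i-1}^{k_{i-1}})$ for all $i$. Put $\B(x)=\B\cap[1,x]$ and $B(x)=|\B(x)|$. Throughout, $x\ge t\ge2$ and
\begin{equation}\label{hyp}
\max(t,nt/2)\le\theta(n)\le nt\exp\bigl(A(\log nt)^a\bigr)\qquad(n\ge1),
\end{equation}
where $A\ge0$ and $0<a<1$ are fixed. Implied constants may depend on $A$ and $a$. The choice $\theta(n)=nt$ gives $\B(x)=\mathcal{D}(x,t)$ \cite[Lemma 2.2]{Ten86}. The case $t=2$ covers all sets $\B$ in \cite[Thm.~1.3]{TW}, including the practical numbers, for which $\theta(n)=1+\sum_{d\mid n}d$.

Let $\Prob$ and $\E$ refer to the uniform measure on $\B(x)$, and let $\mu_f$ and $\sigma_f^2$ be the mean and variance of a real additive function $f$. The letter $q$ denotes a prime power not exceeding $x$. Define
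$$
w(p^k)=\frac{\log p^kt}{p^k\log pt},\qquad
\|f\|_k=\Bigl(\sum_q w(q)|f(q)|^k\Bigr)^{1/k},
$$
$$
L_f=\sum_q w(q)\min\left(\frac{|f(q)|^2}{\|f\|_2^2},\frac{|f(q)|^3}{\|f\|_2^3}\right).
$$
Note that $p^{-k}\le w(p^k)\le kp^{-k}$. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{thmmain}
Let $k\ge2$ be even. Uniformly for $x\ge t\ge2$ and all real additive functions $f$ with $\|f\|_2>0$,
\begin{equation}\label{eqmom}
\E|f-\mu_f|^k\ll_k\|f\|_2^k+\|f\|_k^k
\end{equation}
and
\begin{equation}\label{eqBE}
\sup_{y\in\mathbb{R}}\bigl|\Prob(f\le\mu_f+y\sigma_f)-\Phi(y)\bigr|\ll L_f .
\end{equation}
\end{theorem}

These bounds have the same shape as those for sums of independent variables \cite{Pet}. When $t=x$, we have $\B(x)=[1,x]\cap\mathbb{N}$ and $w(q)\asymp1/q$, so \eqref{eqmom} becomes the inequality of Tur\'an--Kubilius ($k=2$) and of Elliott \cite{Ell2}. For the central limit theorem and its rate in that classical case, see \cite[Chs.~12, 20]{Ell}.

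The bound \eqref{eqBE} has the right order for $f=\omega$, which is integer-valued. The weight $w(q)$ cannot be replaced by $1/q$ in \eqref{eqmom}. Indeed, $2^km$ is $2$-dense whenever $m$ is $2^{k+1}$-dense, so \eqref{saias} below gives $\Prob(2^k\mid n)\gg k2^{-k}$ on $\mathcal{D}(x,2)$ for large $x$.

The prime factors of members of $\B$ are strongly correlated, and this affects the variance. Let $d(v)=\lim_{t\to\infty}D(t^v,t)/t^v$ for $v\ge0$. The limit exists \cite[Thm.~1.3]{PDD} and is continuous and piecewise smooth. Put
$$
R(s)=(C-1)\bigl(e^{|s|}d(e^{|s|}-1)-C\bigr)\qquad(s\in\mathbb{R}).
$$
By \cite[Thm.~1, Cor.~5]{IDD3}, both $(v+1)d(v)$ and $-(v+1)^2d'(v)$ are $C+O((v+1)^{-2})$. Hence
\begin{equation}\label{Rdecay}
R(s),\ R'(s)\ll e^{-2|s|}.
\end{equation}
Define
\begin{align*}
E_f&=\sum_{p\le t}\frac{f(p)}p+C\sum_{t<p\le x}\frac{f(p)}p,\\
V_f&=\sum_{p\le t}\frac{f(p)^2}p+C\sum_{t<p\le x}\frac{f(p)^2}p
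+\sum_{t<p,p'\le x}\frac{f(p)f(p')}{pp'}R(\log_2p-\log_2p'),\\
b_f^2&=\sup_{y>1}\sum_{y<p\le\min(y^2,x)}\frac{f(p)^2}p+\sum_{q\text{ not prime}}w(q)f(q)^2 .
\end{align*}

\begin{theorem}\label{thmvar}
Uniformly for $x\ge t\ge2$ and all real additive functions $f$,
$$
\mu_f=E_f+O(b_f),\qquad \sigma_f^2=V_f+O(b_f^2),\qquad \sigma_f^2+b_f^2\asymp\|f\|_2^2 .
$$
\end{theorem}

The example $f=\log$ shows that $b_f^2$ is needed in the last estimate. The sums defining $b_f$ have bounded total weight, so H\"older's inequality gives
\begin{equation}\label{bL}
b_f\ll L_f^{1/3}\|f\|_2 .
\end{equation}
In the following corollaries, $V=C+\int_{-\infty}^\infty R(s)\,ds$.

\begin{corollary}\label{corset}
Let $\mathcal{P}$ be a fixed set of primes such that
$$\sum_{p\le y,\,p\in\mathcal{P}}\frac1p=\tau\log_2y+c+O(1/\log y)\qquad (y\ge 2),$$
where $\tau>0$. Let $f(n)$ count the prime factors of $n$ in $\mathcal{P}$, with or without multiplicity. For large $x$ and $2\le t\le x$,
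$$
\mu_f=\tau E(x,t)+O(1),\qquad
\sigma_f^2=\tau E(x,t)-\tau^2(C-V)\log\frac{\log x}{\log t}+O(1).
$$
The left side of \eqref{eqBE} is $O(1/\sqrt{\log_2x})$, also when $\mu_f$ and $\sigma_f^2$ are replaced by these main terms.
\end{corollary}

Taking all primes recovers \cite[Thm.~1]{OMB} and \cite[Thms.~1.1--1.4]{TW}. In particular, $V$ is the constant $0.414\ldots$ of \cite{TW}. As another example, the numbers of prime factors of a practical number in the classes $1$ and $3$ modulo $4$ have limiting correlation $(V-C)/(V+C)=-0.69\ldots$

The condition $L_f\to0$ is Lindeberg's condition. The next result includes the analogue of Feller's converse.

\begin{corollary}\label{corLF}
Along any sequence of quadruples $(x,t,\theta,f)$ with $\|f\|_2>0$, we have $L_f\to0$ if and only if $b_f=o(\|f\|_2)$ and the law of $(f-E_f)/\sqrt{V_f}$ tends to the standard normal law.
\end{corollary}

We also obtain a version of Billingsley's invariance principle \cite[Sec.~17]{Bil}.

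\begin{corollary}\label{corBM}
Fix $t$ and $\theta$. As $x\to\infty$, the process
$$
W_x(s)=\frac{|\{p\mid n:\log_2p\le s\log_2x\}|-Cs\log_2x}{\sqrt{V\log_2x}}\qquad(0\le s\le1)
$$
on $\B(x)$ converges weakly to standard Brownian motion.
\end{corollary}

Theorems \ref{thmmain} and \ref{thmvar} come from a zero-free region for mean values of multiplicative functions. For $j\in\mathbb{Z}$, let $y_j=t^{2^j}$ and let $\Q_j$ be the set of $q=p^k$ with $y_j<p\le y_{j+1}$. Then $\sum_{q\in\Q_j}w(q)\ll1$. Fix $1<\lambda\le2$. For a complex function $h$ on the prime powers up to $x$, put
$$
M(h)=\E\prod_{q\|n}(1+h(q)),\qquad
[h]_j=\Bigl(\sum_{q\in\Q_j}\frac{|h(q)|^\lambda}q\Bigr)^{1/\lambda},\qquad [h]=\max_j\,[h]_j .
$$

\begin{theorem}\label{thmzero}
There are $\eta>0$ and $0<\kappa<1$, depending only on $A,a,\lambda$, such that $M$ has a holomorphic logarithm $\Lambda$ on $[h]<2\eta$ with $\Lambda(0)=0$. If $[h]\le\eta$ and $h_i$ is supported on $\Q_{j_i}$ for $1\le i\le m$, the derivative of $\Lambda$ in these directions satisfies
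\begin{equation}\label{eqder}
D^m\Lambda(h)(h_1,\dots,h_m)\ll_{m,\lambda}\kappa^{\max j_i-\min j_i}\prod_{i=1}^m[h_i]_{j_i}.
\end{equation}
\end{theorem}

For arbitrary $h_i$, we can sum \eqref{eqder} by fixing the differences $j_i-j_1$ and using H\"older's inequality. If $r_i\ge 1$ and $\sum1/r_i=1$, this gives
\begin{equation}\label{holder}
D^m\Lambda(h)(h_1,\dots,h_m)\ll_{m,\lambda}\prod_{i=1}^m\Bigl(\sum_j[h_i]_j^{r_i}\Bigr)^{1/r_i}.
\end{equation}
With $\pi_q=\Prob(q\|n)$, direct differentiation shows that
\begin{equation}\label{ident}
D\Lambda(0)(h)=\sum_q\pi_qh(q),\qquad \sigma_f^2=\sum_q\pi_qf(q)^2+D^2\Lambda(0)(f,f).
\end{equation}

The corollaries are deduced in Section \ref{seccor}. To prove the theorems, we build the members of $\B$ by adjoining the primes in $(y,y^2]$ for successive values of $y$. Section \ref{secop} studies operators that model one such step, and Section \ref{secsmooth} compares them with the integers. Sections \ref{seczero}, \ref{secvar} and \ref{secmain} contain the proofs of Theorems \ref{thmzero}, \ref{thmvar} and \ref{thmmain}. Two ideas are borrowed from the theory of Markov chains: Nagaev's perturbation of transfer operators, in its sequential form, and conditioning on states to bound a variance from below. See \cite{DH,DS}.

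\section{Proof of Corollaries \ref{corset}, \ref{corLF} and \ref{corBM}}\label{seccor}

\begin{proof}[Proof of Corollary \ref{corset}]
Here $b_f\ll1$, $\|f\|_2^2\asymp\log_2x$ and $L_f\ll1/\sqrt{\log_2x}$. For $t<p\le x$, partial summation and \eqref{Rdecay} give
$$
\sum_{\substack{t<p'\le x\\ p'\in\mathcal{P}}}\frac{R(\log_2p-\log_2p')}{p'}
=\tau(V-C)+O\Bigl(\frac{\log t}{\log p}+\frac{\log p}{\log x}\Bigr).
$$
Sum this over $p\in\mathcal{P}$ with weight $1/p$ and apply Theorems \ref{thmmain} and \ref{thmvar}. Changing $\mu_f$ and $\sigma_f^2$ by $O(1)$ changes the normal approximation by $O(1/\sigma_f)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corLF}]
If $L_f\to0$, apply \eqref{bL} and Theorems \ref{thmmain} and \ref{thmvar}. For the converse, Theorem \ref{thmvar} allows us to assume $\sigma_f=1\asymp\|f\|_2$. Then $b_f\to0$ and $|\E e^{if}|\to e^{-1/2}$. Take $\lambda=3/2$ and $h=e^{if}-1$. Since $|h|\le|f|$ and $|h-if|^{3/2}\ll f^2$,
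$$
\sum_j[h]_j^3\ll b_f,\qquad \sum_j[h-if]_j^2\ll b_f^{2/3},\qquad\sum_j[f]_j^2\ll1 .
$$
Taylor's formula and \eqref{holder} yield $\Lambda(h)=\sum_q\pi_qh(q)-\frac12D^2\Lambda(0)(f,f)+o(1)$. By \eqref{ident},
$$
\log|\E e^{if}|=-\tfrac12+\sum_q\pi_q\bigl(\cos f(q)-1+\tfrac12f(q)^2\bigr)+o(1).
$$
Thus $\sum_q\pi_q\min(f(q)^2,f(q)^4)\to0$. By Lemma \ref{lempi} below, $\pi_p\gg1/p$ outside $O(1)$ of the sets $\Q_j$. As $b_f\to0$, we get $\sum_qw(q)\min(f(q)^2,f(q)^4)\to0$, and $L_f\to0$ follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corBM}]
Let $f(p^k)=F(\log_2p/\log_2x)$ for a fixed step function $F$. As in Corollary \ref{corset}, $V_f=V\log_2x\int_0^1F^2+O(1)$. Theorems \ref{thmmain} and \ref{thmvar} and the Cram\'er--Wold device give convergence of the finite-dimensional laws. By \eqref{eqmom}, $\E|W_x(s')-W_x(s)|^4\ll(s'-s)^2$ when $s'-s\ge1/\log_2x$. Hence the linear interpolations of $W_x$ on an equally spaced grid of mesh $1/\lfloor\log_2x\rfloor$ are tight. The count of primes is monotone in $s$, so $W_x$ differs from its interpolation by at most the largest grid increment plus $o(1)$. This tends to $0$ in probability.
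\end{proof}

\section{The transfer operators}\label{secop}

From now on, constants may depend on $\lambda$. Put $\lambda'=\lambda/(\lambda-1)$ and $\beta=(1-a)/(2\lambda')$. We use two Banach spaces of Borel functions, each with a bounded functional $\ell$:
\begin{align*}
H_0&:\quad\|\phi\|=\sup_{z>0}\max(z^\beta,z^3)|\phi(z)|,&\ell(\phi)&=\int_0^\infty\phi(z)\,dz,\\
H_1&:\quad\|\phi\|=\sup_{z\ge2/3}z^3|\phi(z)|,&\ell(\phi)&=\int_1^\infty(z-1)\phi(z)\,dz .
\end{align*}
The functions are taken to be zero outside the indicated ranges.

Let $U=\{u_1<\dots<u_k\}$ run over the finite subsets of $(1,2]$, with measure $dU=\prod du_i/u_i$. The empty set has mass $1$, so the total mass is $2$. Put $\Sigma=\Sigma(U)=\sum u_i$, and $u_1=1$ if $U=\emptyset$. Integrating first over $u_k$, we see that
\begin{equation}\label{density}
\int_{|U|=k}F(\Sigma)\,dU\le\frac1{(k-1)!}\int_k^{2k}F(v)\,dv\qquad(F\ge0,\ k\ge1).
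\end{equation}
For $G\in L^\lambda(1,2)$, let $G(U)=\prod G(u_i)$ and define
\begin{align}
T^G\phi(z)&=\int\phi(2z-\Sigma)\,G(U)\,dU&&\text{on }H_0,\label{T0}\\
T^G\phi(z)&=2\int\phi(2z-\Sigma)\,1_{2z-\Sigma>u_1}\,G(U)\,dU&&\text{on }H_1.\label{T1}
\end{align}
A third operator $T^G:H_0\to H_1$ is obtained by applying \eqref{T1} to the function $z\mapsto\phi(z-1)$. We write $T$ when $G=1$.

\begin{lemma}\label{lempert}
If $\|G\|_{L^\lambda}\ll1$, all three operators are bounded and holomorphic in $G$, and $\|T^G-T\|\ll\|G-1\|_{L^\lambda}$.
\end{lemma}

\begin{proof}
The empty set contributes a bounded operator independent of $G$. Telescoping the product gives $\int|G(U)-1|^\lambda dU\ll\|G-1\|_{L^\lambda}^\lambda$. Since $\beta\lambda'<1$, \eqref{density} gives
$$
\int_{U\ne\emptyset}|\phi(2z-\Sigma)|^{\lambda'}dU\ll\|\phi\|^{\lambda'}(1+z)^{-3\lambda'},
$$
and likewise after shifting $\phi$. Now apply H\"older's inequality. The same bounds show that the expansion according to $|U|$ converges in norm, uniformly in $G$.
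\end{proof}

It is useful to embed \eqref{T1} in a semigroup on $L^1((1,\infty),z\,dz)$. Let
$$
\J\phi(z)=\phi(z-1)1_{z>2},\qquad \A\phi=(z\phi)'+\J\phi .
$$
The operator $\phi\mapsto(z\phi)'$ generates the dilations $\phi(z)\mapsto e^s\phi(e^sz)$, and $\J$ is bounded. So $\A$ generates a semigroup $P_s$, given by the Dyson--Phillips series \cite[Sec.~III.1]{EN}. For $s=\log2$, the term with factors $\J$ at times $\log u_1<\dots<\log u_k$ is $2\phi(\zeta)$, where $\zeta=2z-\Sigma$, subject to $\zeta+u_1+\dots+u_{i-1}>u_i$ for all $i$. The first of these conditions implies the others. Hence $P_{\log2}$ agrees with $T$ on $(1,\infty)$.

On the domain of $\A$, integration by parts gives
\begin{equation}\label{parts}
\ell(\A\phi)=0,\qquad\int_1^\infty(\phi-\A\phi)\,dz=\phi(1).
\end{equation}
In particular, $\ell P_s=\ell$. Let $\rho$ be Dickman's function and put
$$
\nu(z)=(C-1)\rho(z-1)/z=-(C-1)\rho'(z)\qquad(z>1).
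$$
Then $\A\nu=0$ and $\int\nu=C-1$, while $\int z\nu=(C-1)e^\gamma=C$. Thus
\begin{equation}\label{nu}
P_s\nu=\nu,\qquad\ell(\nu)=1,\qquad\ell(\J\nu)=C .
\end{equation}

\begin{lemma}\label{lemgap}
On each of $H_0$ and $H_1$ we have $\ell T=\ell$, and there are an element $\nu$ and $0<\kappa_0<1$ such that $\|T^n\phi-\ell(\phi)\nu\|\ll\kappa_0^n\|\phi\|$. On $H_1$, this $\nu$ agrees with the above function for almost all $z>1$.
\end{lemma}

\begin{proof}
Consider $H_b$, $b\in\{0,1\}$. We have shown $\ell T=\ell$ for $b=1$. For $b=0$ it holds because $dU$ has mass $2$.

Let $K\phi(z)$ be the contribution of $U\ne\emptyset$ to $T\phi(z)$ if $z\le Z$, and zero otherwise. The empty set contributes an operator of norm at most $2^{-\beta}$. By \eqref{density}, $z^3|T\phi(z)|\le(2^{b-2}+o(1))\|\phi\|$ as $z\to\infty$. Hence $\|T-K\|<1$ for large $Z$. With $u_1,\dots,u_{k-1}$ fixed, the integral over $u_k$ has the form
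$$
\int_I\frac{\phi(\zeta)\,d\zeta}{2z-\zeta-u_1-\dots-u_{k-1}},
$$
where the denominator lies in $[1,2]$ and the endpoints of the interval $I$ are Lipschitz in $z$. So the functions $K\phi$ with $\|\phi\|\le1$ are uniformly bounded and equicontinuous on $z\le Z$. Thus $K$ is compact.

Suppose that $T\phi=\tau\phi$, $|\tau|\ge1$ and $\ell(\phi)=0$. Then
$$\ell(|\phi|)\le\ell(|T\phi|)\le\ell(T|\phi|)=\ell(|\phi|),$$
so $|T\phi(z)|=T|\phi|(z)$ for almost all $z>b$. Now $T\phi(z)$ is the integral of $\phi$ against a positive measure whose density is positive on $(b,2z-3)$, because each $v>3$ is a value of $\Sigma$ with $u_1$ arbitrarily close to $1$. Hence $\phi$ has constant argument almost everywhere on $(b,\infty)$. As $\ell(\phi)=0$, it vanishes almost everywhere there. Only $U=\emptyset$ then contributes to $T\phi$, which forces $\phi=0$.

Choose $\phi_*$ with $\ell(\phi_*)=1$. The operator $\phi\mapsto T\phi-\ell(\phi)T\phi_*$ maps into $\ker\ell$ and equals $T$ there. It therefore has no eigenvalue of modulus at least $1$. It differs from $T-K$ by a compact operator, so its spectral radius is less than $1$, by the Fredholm alternative. Thus $T^n$ decays geometrically on $\ker\ell$. Since $T\phi_*-\phi_*\in\ker\ell$, the sequence $T^n\phi_*$ converges geometrically to a limit $\nu$. The last claim follows from \eqref{nu}.
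\end{proof}

We replace each norm by the equivalent norm
$$|\ell(\phi)|+\sup_{n\ge0}\kappa_0^{-n}\|T^n\phi-\ell(\phi)\nu\|.$$
On $H_0$ and $H_1$ we then have
\begin{equation}\label{contract}
\|T\|\le1,\qquad\|T\phi\|\le\kappa_0\|\phi\|\quad\text{if }\ell(\phi)=0 .
\end{equation}

\section{Smooth members of $\B$}\label{secsmooth}

An integer is $y$-smooth if it has no prime factor above $y$. Let $n_y$ be the largest $y$-smooth divisor of $n$. If $n\in\B$, then $n_y\in\B$. Also, $\B$ contains all $t$-smooth integers. With $u=\log X/\log y$ and $y\ge2$, the number of $y$-smooth integers up to $X$ satisfies \cite[Ch.~III.5]{Ten}
\begin{equation}\label{psi}
\begin{aligned}
\Psi(X,y)&\ll Xe^{-u/2}&&(X\ge1),\\
\Psi(X,y)&=X\rho(u)+O(X/\log y)&&(X\ge y).
\end{aligned}
\end{equation}
Saias \cite[Thm.~1]{Saias} proved that $D(X,t)\asymp X\log t/\log Xt$ for $X\ge1$, $t\ge2$. Since $\B$ contains the $(t/2)$-dense integers if $t\ge4$, and always contains the doubles of the $2$-dense integers,
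\begin{equation}\label{saias}
B(X)\gg X\log t/\log Xt\qquad(X\ge1).
\end{equation}
For bounded $x$, $M$ is a polynomial in boundedly many variables with bounded degree and coefficients, and Theorems \ref{thmvar}, \ref{thmzero} and Lemma \ref{lempi} are immediate. In proving them we assume that $x$ is large.

Call $y$ admissible if $\sqrt2\le y\le t$ or $y\ge t^2$. For an arithmetic function $\alpha$, let $S_y^\alpha(X)$ be the sum of $\alpha(n)$ over the $y$-smooth $n\in\B(X)$. Define
$$
\phi_y^\alpha(z)=\frac{S_y^\alpha(y^z)}{y^z}\quad(y\le t),\qquad
\phi_y^\alpha(z)=\frac{\log y}{\log t}\cdot\frac{S_y^\alpha(y^z/t)}{y^z/t}\quad(y\ge t^2),
$$
regarded as elements of $H_0$ and $H_1$, respectively. If $y$ and $y^2$ are both admissible, then $y^2\le t$, $y=t$ or $y\ge t^2$. In each case $T^G$ means the operator between the corresponding spaces.

Divide $(1,2]$ into consecutive intervals $I_p$, for $y<p\le y^2$, with $\int_{I_p}du/u=c_y/p$. By the prime number theorem, $c_y\asymp1$ and
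\begin{equation}\label{pnt}
c_y=1+O((\log y)^{-3}),\qquad u=\frac{\log p}{\log y}+O((\log y)^{-3})\quad(u\in I_p).
\end{equation}
To a multiplicative function $g$ we attach the function $G$ equal to $g(p)$ on $I_p$.

\begin{lemma}\label{lemstep}
Let $y$ and $y^2$ be admissible. Suppose that $g$ is multiplicative and $\sum_{y<p\le y^2}\sum_{k\ge1}|g(p^k)|^\lambda p^{-k}\ll1$. With $\alpha'(n)=\alpha(n_y)g(n/n_y)$, we have
$$
\|\phi_{y^2}^{\alpha'}-T^G\phi_y^\alpha\|\ll(\log y)^{-\beta}\|\phi_y^{|\alpha|}\| .
$$
\end{lemma}

\begin{proof}
Assume $\|\phi_y^{|\alpha|}\|=1$ and write $\LL=\log y$. Let $r$ run over the integers composed of primes in $(y,y^2]$. Then $\sum_r|g(r)|^\lambda/r\ll1$ and $\int|G(U)|^\lambda dU\ll1$. If $y$ is bounded, then $S_y^{|\alpha|}(X)\ll X(\log2X)^{-3}$ for $X\ge1$. By H\"older's inequality, the same bound holds for $\sum_r|g(r)|S_y^{|\alpha|}(X/r)$, so both terms in the lemma are $O(1)$. We may therefore assume that $y$ is large.

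Suppose first that $y\ge t$. For real $\zeta$ and $Y=y^\zeta/t$, put $\phi(\zeta)=\LL S_y^\alpha(Y)/(Y\log t)$. This is the function to which \eqref{T1} is applied, also when $y=t$. Define $\bar\phi$ in the same way with $|\alpha|$, and define $\phi_r$ by summing $\alpha(m)$ only over those $m$ with $mr\in\B$. Then
\begin{equation}\label{exact}
\phi_{y^2}^{\alpha'}(z)=2\sum_r\frac{g(r)}r\phi_r(\zeta_r),\qquad\zeta_r=2z-\frac{\log r}{\LL}.
\end{equation}
The term $r=1$ equals the contribution of $U=\emptyset$ to \eqref{T1}. Since $S_y^{|\alpha|}$ is non-decreasing, $\bar\phi(\zeta)\le e\bar\phi(\zeta+1/\LL)$, whence
\begin{equation}\label{crude}
\bar\phi(\zeta)\ll\LL^\beta(1+|\zeta|)^{-3}\qquad(\zeta\ge2/3).
\end{equation}
As measures, $|d\phi|\le d\bar\phi+2\LL\bar\phi\,d\zeta$. So in the same range, the variation of $\phi$ on $[\zeta,\zeta+1]$ is $\ll\LL^{1+\beta}(1+|\zeta|)^{-3}$.

Let $r>1$ have least prime factor $p=y^u$, and let $m\in\B$ be $y$-smooth. If $mt\ge2p$, then $mr\in\B$ by \eqref{hyp}, since $\theta(m)\ge p$ and $\theta(m')\ge p^2>y^2$ for $m'\ge mp$. If $mr\in\B$, then $p\le\theta(m)$, so $mt\ge p\exp(-A(2\LL)^a)$. With $\epsilon=(2A+1)\LL^{a-1}$, it follows that
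\begin{equation}\label{threshold}
\phi_r(\zeta)=
\begin{cases}
0&(\zeta<u-\epsilon),\\
\phi(\zeta)+O(\LL^\beta y^{u-\zeta})&(\zeta>u+\epsilon).
\end{cases}
\end{equation}
The error term is $\ll\LL^{-1}(1+\zeta)^{-3}$, and $|\phi_r|\le\bar\phi$ everywhere.

Put $Q=\LL^\beta(1+z)^{-3}$. If $r>1$ has $k$ prime factors, counted with multiplicity, then $\phi_r(\zeta_r)\ll k^3Q$. By H\"older's inequality, the non-squarefree $r$ contribute $\ll Qy^{-1/\lambda'}$ to \eqref{exact}. The same bound holds in \eqref{T1} for the sets $U$ with two points in one $I_p$.

The other non-empty sets fall into cells indexed by the squarefree $r>1$. The cell of $r$ consists of the sets with one point in each $I_p$, $p\mid r$, and no other points. It has measure $c_y^k/r$, and $G(U)=g(r)$ on it. So it remains to bound the integral of $2G(U)\Delta(U)$ over the cells, where
$$
\Delta(U)=c_y^{-k}\phi_r(\zeta_r)-\phi(\zeta)1_{\zeta>u_1},\qquad\zeta=2z-\Sigma .
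$$
We claim that, on the cells with $|U|=k$,
\begin{equation}\label{Delta}
\Delta(U)\ll3^kQ,\qquad\int|\Delta(U)|\,dU\ll\frac{3^kQ\LL^{a-1}}{(k-1)!}.
\end{equation}
The first bound is clear. For the second, \eqref{pnt} gives $\zeta_r-\zeta\ll k\LL^{-3}$ and $u-u_1\ll\LL^{-3}$. The sets with $|\zeta-u_1|\le\epsilon+O(k\LL^{-3})$ have measure $\ll k\LL^{a-1}/(k-1)!$, as one sees by integrating first over $u_1$. Below this strip, $\Delta=0$. Above it, \eqref{pnt} and \eqref{threshold} give
$$
\Delta(U)=\phi(\zeta_r)-\phi(\zeta)+O(3^kQ/\LL).
$$
The difference on the right is bounded by the variation of $\phi$ on the part of $[1,\infty)$ within $O(k\LL^{-3})$ of $\zeta$. By \eqref{density} and Fubini's theorem, its integral is $\ll3^kQ\LL^{-2}/(k-1)!$. This proves \eqref{Delta}.

Summing over $k$ gives $\int|\Delta|^{\lambda'}dU\ll Q^{\lambda'}\LL^{a-1}$. H\"older's inequality now bounds the remaining integral by $O(Q\LL^{-2\beta})$, as required.

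If $y^2\le t$, take $\phi(\zeta)=S_y^\alpha(y^\zeta)/y^\zeta$. Then $\phi_r=\phi$, and \eqref{crude} and the variation bound hold for all real $\zeta$. The same argument applies, with no factor $2$ and no strip.
\end{proof}

Write $F_y=\phi_y^1$. For a sufficiently small constant $\delta>0$, put
$$
\varepsilon(y)=
\begin{cases}
(\log y)^{-\delta}+(\log y/\log t)^\delta&(y\le t),\\
(\log t/\log y)^\delta+(\log y/\log x)^\delta&(y>t).
\end{cases}
$$
By \eqref{hyp}, each prime factor $p$ of $n\in\B$ satisfies $p^2\le nt\exp(A(\log nt)^a)$. So if $Y$ is large, all $n\in\B$ with $nt\le Y^{4/3}$ are $Y$-smooth. Using \eqref{saias}, or the term $n=1$ when $Y$ is bounded, we obtain
\begin{equation}\label{Flower}
F_Y(z)\gg1\qquad(Y\ge t^2,\ 2/3\le z\le4/3).
\end{equation}
In the same range,
\begin{equation}\label{terminal}
\E\alpha=\phi_Y^\alpha(z)/F_Y(z)\qquad\text{if }xt=Y^z .
\end{equation}

\begin{lemma}\label{lemprop}
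Let $y$ be admissible and suppose that $\alpha(n)=\alpha(n_y)$ for all $n$.
\begin{enumerate}
\item[(i)] If $y^2,y^4,\dots,Y=y^{2^k}$ are admissible, then
$$\|\phi_Y^\alpha-T^k\phi_y^\alpha\|\ll(\log y)^{-\beta}\|\phi_y^{|\alpha|}\|,$$
where $T^k$ is the composition of the operators for these $k$ steps.
\item[(ii)] We have $\|F_y\|\ll1$, $\ell(F_y)\gg1$ and $\|F_y-\ell(F_y)\nu\|\ll\varepsilon(y)$.
\item[(iii)] If $y=y_j$ with $j\le0$, or if $t^2\le y\le(xt)^{3/2}$, then
$$\E\alpha\ll|\ell(\phi_y^\alpha)|+\varepsilon(y)\|\phi_y^{|\alpha|}\|.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lemstep} and \eqref{contract}, the $i$th step multiplies the norm of $\phi^{|\alpha|}$ by at most $1+O((2^i\log y)^{-\beta})$. The only exception is the step from $t$ to $t^2$, which costs a bounded factor. These norms therefore stay $\ll\|\phi_y^{|\alpha|}\|$. Now sum the errors from Lemma \ref{lemstep}.

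(ii) Write $y=y_*^{2^k}$ with $y_*\in[\sqrt2,2)$ if $y\le t$, and $y_*\in[t^2,t^4)$ otherwise. Then $\|F_{y_*}\|\ll1$ by \eqref{psi}, so $\|F_y\|\ll1$ by (i). Applying (i) and Lemma \ref{lemgap} to the last $\lceil k/2\rceil$ steps gives $\|F_y-\ell(F_y)\nu\|\ll\kappa_0^{k/2}+2^{-\beta k/2}$. The lower bound follows from \eqref{Flower} if $y\ge t^2$, and from $F_y\ge1/2$ on $(0,1]$ if $y\le t$.

(iii) Choose $Y=y^{2^k}$ with $xt=Y^z$ and $2/3\le z<4/3$. Then $Y\ge t^2$, and $\E\alpha\ll\|\phi_Y^\alpha\|$ by \eqref{Flower} and \eqref{terminal}. Use (i), and apply Lemma \ref{lemgap} to the first $|j|$ steps in the first case and to all $k$ steps in the second.
\end{proof}

For $\theta(n)=nt$ and prime $q$, the next lemma is contained in \cite[Thms.~2, 3]{OMB}.

\begin{lemma}\label{lempi}
We have $\pi_q\ll w(q)$. Moreover, $p\pi_p=1+O(\varepsilon(p))$ for $p\le t$, and $p\pi_p=C+O(\varepsilon(p))$ for $t<p\le x$.
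\end{lemma}

\begin{proof}
Let $q$ be a power of $p$. Let $N(Y)$ count the $m\in\B(Y)$ with $\theta(m)\ge p$ and all prime factors less than $p$. Then
\begin{equation}\label{Nbound}
N(Y)\ll\frac{Y\log t}{\log pt}\Bigl(1+\frac{\log Y}{\log p}\Bigr)^{-3}\qquad(Y\ge1).
\end{equation}
This follows from \eqref{psi} if $p<t^2$ or $p$ is bounded. Otherwise $N(Y)=0$ unless $Yt\ge p^{2/3}$, and we use $\|F_p\|\ll1$.

Put $y=\max(q,t^2)$ and $\tau=1/(3\log y)$, and let $r$ run over the integers composed of primes in $(p,y]$. The standard bound for non-negative multiplicative functions \cite[Thm.~III.3.5]{Ten} gives
$$
\sum_{r\le Z}r^\tau\ll\frac Z{\log Z}\sum_{r\le Z}r^{\tau-1}\ll\frac Z{\log p}\qquad(Z\ge p).
$$
Hence $\sum_{p^i\le r<p^{i+1}}1/r\ll p^{-i\tau}$ for $i\ge0$. With $I=\log Y/\log p$, we get
$$
\sum_{r\le Y}\frac1r\Bigl(1+\frac{\log(Y/r)}{\log p}\Bigr)^{-3}
\ll\sum_{0\le i\le I}\frac{p^{-i\tau}}{(1+I-i)^3}\ll\Bigl(1+\frac{\log Y}{\log y}\Bigr)^{-3}.
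$$
The last step is clear for $Y\le y$, and follows for $Y>y$ by splitting the sum at $I/2$. For $\alpha(n)=1_{q\|n}$ we have $S_y^\alpha(X)\le\sum_rN(X/qr)$. Thus \eqref{Nbound} gives $\|\phi_y^\alpha\|\ll\log y/(q\log pt)\ll w(q)$, and Lemma \ref{lemprop}(iii) yields the first claim.

Let $p\le t$. Choose $y=y_j\le t$ with $p\le y<p^2$, and put $\alpha(n)=p1_{p\|n}-1$. Then $\|\phi_y^{|\alpha|}\|\ll1$ by \eqref{psi}, and
$$
\ell(\phi_y^\alpha)=\frac1{\log y}\sum_{n=n_y}\frac{\alpha(n)}n=-\frac1{p\log y}\prod_{p'\le y}\Bigl(1-\frac1{p'}\Bigr)^{-1}\ll\frac1p .
$$
Apply Lemma \ref{lemprop}(iii).

For $p>t$, we may assume that $p\ge t^2$ and $p$ is large, since otherwise $\varepsilon(p)\gg1$. Take $y=p$ and $\alpha(n)=p1_{p\|n}$, so that $S_p^\alpha(X)=pN(X/p)$. As in \eqref{threshold}, there is $\epsilon\ll(\log p)^{a-1}$ such that $\phi_p^\alpha(z)$ vanishes for $z<2-\epsilon$, is $O(1)$ for $|z-2|\le\epsilon$, and equals $F_p(z-1)+O(z^{-3}/\log p)$ for $z>2+\epsilon$. Here the multiples of $p$ counted by $F_p$ are negligible by \eqref{psi}. So $\|\phi_p^\alpha\|\ll1$. Lemma \ref{lemprop}(ii) and \eqref{nu} give $\ell(\phi_p^\alpha)=C\ell(F_p)+O(\varepsilon(p))$. Now apply Lemma \ref{lemprop}(iii) to $\alpha-C$.
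\end{proof}

\section{Proof of Theorem \ref{thmzero}}\label{seczero}

Define $j_0<0<J$ and $z_0$ by $\sqrt2\le y_{j_0}<2$ and $xt=y_J^{z_0}$, $2/3\le z_0<4/3$. The set $\Q_j$ is empty unless $j_0\le j\le J$. Extend $h$ by zero to the prime powers above $x$, and let $g$ be the multiplicative function equal to $1+h$ at prime powers. Write $\LL_j=\log y_j$ and $\phi_j=\phi_{y_j}^g$, and abbreviate $F_{y_j}$ to $F_j$. Let $T_j^h$ be the operator $T^G$ for the step from $y_j$ to $y_{j+1}$, and put
$$T_j=T_j^0,\qquad e_j(h)=\phi_{j+1}-T_j^h\phi_j.$$

\subsection*{A preliminary bound}
Let $[h]\le1$. Since $||g|-1|\le|h|$ at prime powers, Lemmas \ref{lempert} and \ref{lemstep} and \eqref{contract} give
$$
\|\phi_{y_{j+1}}^{|g|}\|\le\bigl(1+O([h]+\LL_j^{-\beta})\bigr)\|\phi_{y_j}^{|g|}\|\qquad(j\ne0).
$$
For $j=0$ the factor is $O(1)$. So there is a constant $\eta_0>0$ such that, for $[h]\le\eta_0$,
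\begin{equation}\label{apriori}
\|\phi_{y_j}^{|g|}\|\ll\LL_j^{\beta/4},\qquad\|e_j(h)\|\ll\LL_j^{-3\beta/4},\qquad\|\phi_j-F_j\|\ll[h]\LL_j^{\beta/4}.
\end{equation}
The third bound follows from the first by Schwarz's lemma.

\subsection*{Non-vanishing}
Let $c_j=\ell(\phi_j)/\ell(F_j)$. If $c_j\ne0$, write $\phi_j=c_j(F_j+\psi_j)$, so that $\ell(\psi_j)=0$. Then $\phi_{j+1}=c_j(F_{j+1}+T_j\psi_j+\Delta_j)$, where
\begin{equation}\label{rem}
\Delta_j=(T_j^h-T_j)(F_j+\psi_j)+e_j(h)/c_j-e_j(0).
\end{equation}
With $\chi_j=\ell(T_j\psi_j+\Delta_j)/\ell(F_{j+1})$, we have
\begin{equation}\label{rec}
c_{j+1}=c_j(1+\chi_j),\qquad\psi_{j+1}=\frac{T_j\psi_j+\Delta_j-\chi_jF_{j+1}}{1+\chi_j}.
\end{equation}
For $j\ne0$ we have $\ell(T_j\psi_j)=0$. Thus, if $\|\psi_j\|\le1$ and $\|\Delta_j\|$ is small,
\begin{equation}\label{cone}
\chi_j\ll\|\Delta_j\|,\qquad\|\psi_{j+1}\|\le\kappa_0\|\psi_j\|+O(\|\Delta_j\|)\qquad(j\ne0).
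\end{equation}
For $j=0$, both quantities are $\ll\|\psi_0\|+\|\Delta_0\|$, provided this sum is small.

Let $\epsilon>0$ be small. The implied constants below do not depend on $\epsilon$ or $\eta$ until these are fixed. Let $j_1$ be the least index with $\LL_{j_1}^{-\beta/2}\le\epsilon$. By \eqref{apriori}, we can choose $\eta\le\min(\epsilon,\eta_0/4)$, depending only on $\epsilon,A,a,\lambda$, such that
$$
|c_j-1|+\|\psi_j\|\le\epsilon\qquad(j_0\le j\le j_1,\ [h]\le4\eta).
$$
For $j\ge j_1$, as long as
\begin{equation}\label{induct}
\|\psi_j\|\le1,\qquad|c_j|\ge\tfrac12\LL_j^{-\beta/4},
\end{equation}
we get $\|\Delta_j\|\ll\epsilon$ from \eqref{apriori} and \eqref{rem}. Summing a geometric series in \eqref{cone}, and passing through $j=0$ at most once, we find that $|\chi_j|+\|\psi_{j+1}\|\ll\epsilon$, uniformly in $j$. For small $\epsilon$ this gives $|1+\chi_j|\ge2^{-\beta/4}$, so \eqref{induct} holds for $j+1$. By induction, $|\chi_j|+\|\psi_j\|\ll\epsilon$ and $|c_j|\gg\LL_j^{-\beta/4}$ for all $j\ge j_0$.

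Redefine $\chi_J$ as $\psi_J(z_0)/F_J(z_0)$, which is $O(\epsilon)$ by \eqref{Flower}. Since $c_{j_0}=1$, \eqref{terminal} shows that
$$
\Lambda=\sum_{j_0\le j\le J}\log(1+\chi_j)
$$
is a holomorphic logarithm of $M$ on $[h]<4\eta$. The term with index $j$ depends only on the values of $h$ on the sets $\Q_i$ with $i\le j$.

\subsection*{The derivatives}
Let $\partial$ be the derivative in a direction $h_1$ supported on $\Q_i$, with $[h_1]_i=1$. For $[h]\le3\eta$, Cauchy's inequality gives
$$
|\partial\chi_i|+\|\partial\psi_{i+1}\|\ll\eta^{-1},\qquad\|\partial(e_j/c_j)\|\ll\eta^{-1}\LL_j^{-\beta/2}.
$$
For $j>i$ we have $\partial T_j^h=0$, so $\|\partial\Delta_j\|\ll\epsilon\|\partial\psi_j\|+\eta^{-1}\LL_j^{-\beta/2}$. Differentiating \eqref{rec} yields
$$
\|\partial\psi_{j+1}\|\le(\kappa_0+O(\epsilon))\|\partial\psi_j\|+O(\eta^{-1}\LL_j^{-\beta/2})\qquad(i<j<J,\ j\ne0).
$$
For $j=0$, the first factor is replaced by $O(1)$. Now fix $\epsilon$ so small that $\kappa_0+O(\epsilon)<1$. This also fixes $\eta$. Since $\LL_j\gg2^{j-i}$, there is $\kappa\in(1/2,1)$ with $\|\partial\psi_j\|\ll\kappa^{j-i}$, and hence $\partial\chi_j\ll\kappa^{j-i}$, for $i\le j\le J$.

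Apply this with $i=\min_k j_k$, and use Cauchy's inequality for the other $m-1$ derivatives. For $[h]\le\eta$, we get
$$
D^m\log(1+\chi_j)(h_1,\dots,h_m)\ll_m\kappa^{j-\min j_k}\prod_k[h_k]_{j_k}.
$$
The left side vanishes for $j<\max j_k$. Summing over $j$ proves \eqref{eqder}. \qed

\section{Proof of Theorem \ref{thmvar}}\label{secvar}

\begin{lemma}\label{lempair}
For $s\ge0$ we have $\ell(\J P_s\J\nu)=C^2+R(s)$.
\end{lemma}

\begin{proof}
Let $\varrho(z)=\rho(z-1)$ for $z\ge1$. The delay equation for $\rho$ gives $\J\nu=(C-1)(\varrho-\A\varrho)$. Since $\ell(\J\phi)=\ell(\phi)+\int_1^\infty\phi$ and $P_s$ commutes with $\A$, \eqref{parts} and \eqref{nu} yield
$$
\ell(\J P_s\J\nu)=C+(C-1)(P_s\varrho)(1).
$$
Here $P_s\varrho$ is in the domain of $\A$, and we take its continuous representative.

To evaluate it, take $\theta(n)=nt$ and let $t\to\infty$. By \eqref{psi}, $\phi_t^1\to\rho$ in $H_0$. By Lemma \ref{lemprop}(i), $\phi_{y_j}^1\to P_{j\log2}\varrho$ almost everywhere on $(1,\infty)$, for each $j\ge1$. The prime factors of a $t$-dense integer $n$ are at most $\sqrt{nt}$, so the smoothness condition in $\phi_{y_j}^1(z)$ is automatic for $z\le2$. Hence
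$$
(P_{j\log2}\varrho)(z)=2^jd(2^jz-1)\qquad(1\le z\le2).
$$
This also holds for $j=0$. The Dyson--Phillips series shows that $P_s\phi(z)=e^s\phi(e^sz)$ when $e^sz<2$. It follows that $(P_s\varrho)(1)=e^sd(e^s-1)$ for all $s\ge0$.
\end{proof}

\begin{proof}[Proof of the formulas for $\mu_f$ and $\sigma_f^2$]
Take $\lambda=2$, write $\varepsilon_j=\varepsilon(y_j)$, and let $f_j$ be the restriction of $f$ to $\Q_j$. Then $[f]\le b_f$ and $\sum_{j_0\le j\le J}\varepsilon_j^{1/2}\ll1$. Lemma \ref{lempi} and the Cauchy--Schwarz inequality give $\mu_f=\sum_q\pi_qf(q)=E_f+O(b_f)$. Similarly, $\sum_q\pi_qf(q)^2$ equals the first two sums in $V_f$, up to $O(b_f^2)$. By \eqref{ident}, it remains to evaluate $D^2\Lambda(0)(f,f)$.

Let $i\le j$ lie both in $[j_0,-1]$ or both in $[1,J-1]$. Let $h$ be supported on $\Q_i\cup\Q_j$, with $[h]\le1$, and put
$$m(h)=\ell(T_j^hT_{j-1}^h\cdots T_i^h\nu).$$
At most two of these operators are perturbed, so $m(h)\ll1$. Lemmas \ref{lemstep} and \ref{lemprop} give $\|\phi_{y_{j+1}}^{|g|}\|\ll1$ and
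$$
\ell(\phi_{j+1})=\ell(F_i)m(h)+O(\varepsilon_i),\qquad\ell(F_{j+1})=\ell(F_i)+O(\varepsilon_i).
$$
Lemma \ref{lemprop}(iii), applied to $\alpha=g-m(h)$, now shows that
\begin{equation}\label{twoblock}
M(h)=m(h)+O(\varepsilon_i+\varepsilon_j).
\end{equation}
By Cauchy's inequality, the first two derivatives at $h=0$, in directions of norm at most $1$, agree with the same accuracy.

Define the step function $\tilde h$ by $\tilde h(\log(u\log y_k))=h(p)$ for $y_k<p\le y_{k+1}$ and $u\in I_p$. If $j\le-1$, then \eqref{T0} gives $m(h)=\exp\int\tilde h$, so $D^2\log m=0$. If $i\ge1$, the product defining $m(h)$ is the Dyson--Phillips series with $(1+\tilde h(s))\J$ in place of $\J$ at time $s$. Expanding in powers of $h$, and using \eqref{nu} and Lemma \ref{lempair}, we get
\begin{equation}\label{expand}
m(h)=1+C\int\tilde h+\iint_{s<s'}\tilde h(s)\tilde h(s')\bigl(C^2+R(s'-s)\bigr)\,ds\,ds'+\cdots .
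\end{equation}
Together with \eqref{Rdecay} and \eqref{eqder}, this yields
\begin{align*}
D^2\Lambda(0)(f_i,f_j)={}&1_{i\ge1}\iint\tilde f_i(s)\tilde f_j(s')R(s-s')\,ds\,ds'\\
&+O\bigl(b_f^2\min(\kappa^{j-i},\varepsilon_i+\varepsilon_j)\bigr).
\end{align*}
Bounding the minimum by the geometric mean, we see that the errors sum to $O(b_f^2)$. The omitted pairs have $i\le0\le j$ or $j=J$. By \eqref{Rdecay} and \eqref{eqder}, they contribute $O(b_f^2)$ both to the derivative and to the double integral. With $F=\sum_{j\ge0}\tilde f_j$, and using \eqref{pnt} for the diagonal sum, we arrive at
\begin{equation}\label{varcont}
\sigma_f^2=\sum_{p\le t}\frac{f(p)^2}p+C\int F^2+\iint F(s)F(s')R(s-s')\,ds\,ds'+O(b_f^2).
\end{equation}
By \eqref{Rdecay} and \eqref{pnt}, replacing the double integral by the double sum in $V_f$ costs $O(b_f^24^{i-j}\LL_i^{-3})$ for each pair $0\le i\le j$. These errors also sum to $O(b_f^2)$.
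\end{proof}

\begin{proof}[Proof that $\sigma_f^2+b_f^2\asymp\|f\|_2^2$]
Let $S(\xi)=C+\int R(s)e^{i\xi s}ds$. This function is real and continuous, and tends to $C$ at infinity. By \eqref{varcont} and Plancherel's theorem, it suffices to show that $S(\xi)>0$ for each real $\xi$.

Given $\zeta_0>1$ and finite sets $U_0,\dots,U_{N-1}\subset(1,2]$, put $\zeta_{j+1}=(\zeta_j+\Sigma(U_j))/2$. Consider the measure
$$
\nu(\zeta_0)\max(\zeta_N-1,0)\,d\zeta_0\prod_{0\le j<N}1_{\zeta_j>u_1(U_j)}\,dU_j .
$$
By \eqref{T1}, the integral of $\prod_jG_j(U_j)$ is $\ell(T^{G_{N-1}}\cdots T^{G_0}\nu)$. So this is a probability measure. The expansion \eqref{expand} shows that the points $\log(2^ju)$, $u\in U_j$, have intensity $C$ and pair density $C^2+R(s-s')$ on $(0,N\log2]$. Hence the variance of
$$W=\sum_{j<N}\sum_{u\in U_j}(2^ju)^{i\xi}$$
is $N S(\xi)\log 2+O(1)$.

Given $\zeta_0,\dots,\zeta_N$, the sets $U_j$ are independent, and the law of $U_j$ depends only on $\zeta_j$ and $\zeta_{j+1}$. Since $T\nu=\nu$ and $\ell T=\ell$, the law of $(\zeta_j,U_j)$ does not depend on $j$ or $N$. So the variance of $W$ is at least $Nv$, where $v$ is the expected conditional variance of $\sum_{u\in U_0}u^{i\xi}$, given $\zeta_0$ and $\Sigma=\Sigma(U_0)$.

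The event $\zeta_0>2$, $3<\Sigma<4$ has positive probability. On it, both $|U_0|=2$ and $|U_0|=3$ have positive conditional probability, so $v>0$ if $\xi=0$. If $|U_0|=2$, then $u_1$ has a positive conditional density on $(\Sigma-2,\Sigma/2)$, and $|u^{i\xi}+(\Sigma-u)^{i\xi}|$ is not constant on this interval when $\xi\ne0$. Thus $v>0$ in all cases. Letting $N\to\infty$ gives $S(\xi)\ge v/\log2>0$.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{secmain}

\begin{proof}[Proof of \eqref{eqmom}]
Let $m\ge2$ and take $\lambda=m/(m-1)$. The $m$th cumulant $K_m$ of $f$ is the $m$th derivative of $\Lambda(e^{\xi f}-1)$ at $\xi=0$. It is therefore a sum of $O_m(1)$ terms
$$D^r\Lambda(0)(f^{m_1},\dots,f^{m_r}),\qquad m_1+\dots+m_r=m,\quad m_i\ge1.$$
The term with $r=1$ is $\ll\|f\|_m^m$, by \eqref{ident} and Lemma \ref{lempi}. If $r\ge2$, then $m_i\lambda\le m$, so $[f^{m_i}]_j^{m/m_i}\ll_m\sum_{q\in\Q_j}|f(q)|^m/q$. Using \eqref{holder} with $r_i=m/m_i$, we obtain
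$$
K_m\ll_m\|f\|_m^m .
$$
The $k$th central moment is a sum of $O_k(1)$ products of cumulants whose orders are at least $2$ and add up to $k$. Since $\|f\|_m\le\max(\|f\|_2,\|f\|_k)$ for $2\le m\le k$, \eqref{eqmom} follows.
\end{proof}

\begin{proof}[Proof of \eqref{eqBE}]
Let $c>0$ be a small constant. We may assume that $L_f\le c$. By \eqref{bL} and Theorem \ref{thmvar}, we can then normalize $f$ so that $\sigma_f=1\asymp\|f\|_2$. Take $\lambda=3/2$. For real $|\xi|\le c/L_f$, put $h=e^{i\xi f}-1$ and
$$
N_j=\sum_{q\in\Q_j}w(q)\min(|\xi f(q)|^2,|\xi f(q)|^3),\qquad N=\sum_jN_j .
$$
Then $M(h)=\E e^{i\xi f}$, $[h]_j^3\ll N_j$ and
\begin{equation}\label{Nsize}
N\ll(\xi^2+|\xi|^3)L_f\ll c\,\xi^2 .
\end{equation}
Call $j$ bad if $[h]_j>\eta$. A bad $j$ has $N_j\gg1$, so there are $O(N)$ of them. Let $\Q$ be the union of the sets $\Q_j$ with bad $j$. Put $h''=h1_{\Q}$ and $h'=h-h''$.

We first show that
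\begin{equation}\label{good}
\Lambda(h')=i\xi\mu_f-\xi^2/2+O(N).
\end{equation}
Let $v=h'-i\xi f$. Outside $\Q$ we have
$$
v\ll\min(|\xi f|,|\xi f|^2),\qquad v+\xi^2f^2/2\ll\min(|\xi f|^2,|\xi f|^3).
$$
For bad $j$ we have $v=-i\xi f$ on $\Q_j$, and $\sum_{q\in\Q_j}w(q)|\xi f(q)|^r\ll1+N_j\ll N_j$ for $1\le r\le2$. Hence $[v]_j^{3/2}+[v]_j^2\ll N_j$ for all $j$, and Lemma \ref{lempi} gives
$$
D\Lambda(0)(h')=i\xi\mu_f-\frac{\xi^2}2\sum_q\pi_qf(q)^2+O(N).
$$
By \eqref{holder} with exponents $(3,3/2)$ and $(2,2)$, both $D^2\Lambda(0)(h',v)$ and $D^2\Lambda(0)(v,v)$ are $O(N)$. Thus
$$D^2\Lambda(0)(h',h')=-\xi^2D^2\Lambda(0)(f,f)+O(N).$$
By \eqref{holder} with exponents $(3,3,3)$, the third-order remainder in Taylor's formula for $\Lambda(h')$ is $O(N)$. Now \eqref{good} follows from \eqref{ident}.

We claim that, for some constant $c_1>0$,
\begin{equation}\label{charf}
e^{-i\xi\mu_f}M(h)-e^{-\xi^2/2}\ll Ne^{-c_1\xi^2}.
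\end{equation}
If no $j$ is bad, this follows from \eqref{Nsize} and \eqref{good}. Otherwise $N\gg1$, and it suffices to show that $M(h)\ll e^{-c_1\xi^2}$.

Consider the polynomial $P(z)=M(h'+zh'')$. Choose a constant $\epsilon\in(0,1)$ such that $2\epsilon[1]_j\le\eta$ for all $j$. By \eqref{good} and \eqref{holder} with $m=1$,
$$
|P(z)|\le\exp(-\xi^2/2+O(N))\qquad(|z|\le\epsilon).
$$
Let $\mathcal{R}$ be the set of $z$ at distance less than $\epsilon$ from $[0,1]$. We have $|1+sh(q)|\le1$ for $0\le s\le1$, so $|1+zh(q)|\le1+2\epsilon$ on $\mathcal{R}$. Therefore
$$
|P(z)|\le M(2\epsilon1_{\Q})\le\exp(O(N))\qquad(z\in\mathcal{R}),
$$
again by \eqref{holder}. Apply the two-constants theorem to $\mathcal{R}\setminus\{|z|\le\epsilon/2\}$. The harmonic measure of the inner circle, seen from $z=1$, is a constant $c_2>0$. Hence
$$|M(h)|=|P(1)|\le\exp(-c_2\xi^2/2+O(N)).$$
By \eqref{Nsize}, this proves \eqref{charf} if $c$ is small enough.

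Finally, Esseen's smoothing inequality \cite[Ch.~5]{Pet}, \eqref{Nsize} and \eqref{charf} show that the left side of \eqref{eqBE} is
$$
\ll\frac{L_f}c+\int_{|\xi|\le c/L_f}L_f(|\xi|+\xi^2)e^{-c_1\xi^2}d\xi\ll L_f .
$$
This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bil} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{DH} D. Dolgopyat and Y. Hafouta, A Berry--Esseen theorem and Edgeworth expansions for uniformly elliptic inhomogeneous Markov chains, arXiv:2111.03738.

\bibitem{DS} D. Dolgopyat and O. Sarig, \emph{Local Limit Theorems for Inhomogeneous Markov Chains}, arXiv:2109.05560.

\bibitem{Ell} P. D. T. A. Elliott, \emph{Probabilistic Number Theory II: Central Limit Theorems}, Springer, 1980.

\bibitem{Ell2} P. D. T. A. Elliott, High-power analogues of the Tur\'an--Kubilius inequality, and an application to number theory, \emph{Canad. J. Math.} \textbf{32} (1980), 893--907.

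\bibitem{EN} K.-J. Engel and R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

\bibitem{Pet} V. V. Petrov, \emph{Limit Theorems of Probability Theory}, Oxford Univ. Press, 1995.

\bibitem{Saias} E. Saias, Entiers \`a diviseurs denses 1, \emph{J. Number Theory} \textbf{62} (1997), 163--191.

\bibitem{Ten86} G. Tenenbaum, Sur un probl\`eme de crible et ses applications, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{19} (1986), 1--30.

\bibitem{Ten} G. Tenenbaum, \emph{Introduction to Analytic and Probabilistic Number Theory}, 3rd ed., Amer. Math. Soc., 2015.

\bibitem{TW} G. Tenenbaum and A. Weingartner, An Erd\H{o}s--Kac theorem for integers with dense divisors, \emph{Q. J. Math.} \textbf{75} (2024); arXiv:2211.05819.

\bibitem{IDD3} A. Weingartner, Integers with dense divisors 3, \emph{J. Number Theory} \textbf{142} (2014), 211--222.

\bibitem{PDD} A. Weingartner, Practical numbers and the distribution of divisors, \emph{Q. J. Math.} \textbf{66} (2015), 743--758.

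\bibitem{OMB} A. Weingartner, The number of prime factors of integers with dense divisors, \emph{J. Number Theory} \textbf{239} (2022), 57--77.

\end{thebibliography}

\end{document}
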